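\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title[Non-Isomorphic Linnell Division Rings]{Non-Isomorphic Linnell Division Rings of Fractions for a Left-Ordered Group}
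\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A division ring of fractions $D$ of a group ring $K[G]$ is called Linnell if, for every subgroup $U$, the cosets of $U$ are linearly independent over the division subring generated by $K[U]$. For groups with a Conradian left-order there is at most one such $D$. We construct a finitely generated left-orderable group $G$ such that $K[G]$ has infinitely many non-isomorphic Linnell division rings of fractions for every field $K$ of characteristic zero. This answers a problem of Linnell in the negative and disproves the uniqueness conjecture of Jaikin-Zapirain and Linton. None of these division rings extends the action of $K[G]$ on the space $K((G))$ of formal power series, whichever left-order is chosen.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the uniqueness of free division rings of fractions of a group ring $K[G]$. Let $D$ be a division ring which contains $K[G]$ and is generated by it. For a subgroup $U$ let $D_U$ be the division subring generated by $K[U]$. One calls $D$ \emph{Linnell} if elements from distinct cosets $Ug$ are always left linearly independent over $D_U$. If this is only required for the cosets of $U$ in subgroups $U'$ in which $U$ is normal, then $D$ is \emph{strongly Hughes-free}. If it is only required when moreover $U'/U\cong\Z$, then $D$ is \emph{Hughes-free}. Isomorphisms between such rings are understood to be the identity on $K[G]$.

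If $G$ has a Conradian left-order, that is, if $G$ is locally indicable, then there is at most one Hughes-free division ring of fractions by a theorem of Hughes \cite{Hu}. Gr\"ater \cite{Gr} identified it, whenever it exists, with Dubrovin's rational closure of $K[G]$ in $\End(K((G)))$, and it follows that the three notions agree for these groups. Linnell \cite[Problem 4.7]{Li} asked whether strongly Hughes-free rings of fractions are unique for arbitrary groups. Jaikin-Zapirain and Linton \cite[Conjecture 1]{JLi} conjectured that for every torsion-free group a Linnell division ring exists and is unique. Existence is now known to fail in positive characteristic because of zero-divisors \cite{OA,Iv}. Uniqueness has remained open (cf. \cite{JKS}).

Our main result, Theorem \ref{main}, shows that uniqueness fails. There is a finitely generated left-orderable group $G$ such that $K[G]$ has infinitely many non-isomorphic Linnell division rings of fractions for every field $K$ of characteristic zero. By Theorem \ref{exotic} these rings arise neither from formal power series nor, for $K=\C$, from affiliated operators. So the theorems of Hughes and Gr\"ater do not extend from Conradian to arbitrary left-orders, even under the strongest of the three freeness conditions.

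The idea is as follows. We let $G$ permute the variables of a rational function field $E$ in such a way that every finitely generated proper subgroup is the stabilizer of a variable. Then \emph{any} homomorphism from the crossed product $E\rtimes G$ to a division ring yields a Linnell division ring for $G$. We construct such homomorphisms under which a prescribed matrix becomes singular. Section \ref{coproducts} reduces this task to two inequalities for subspaces over $E$. These follow from estimates in Section \ref{projections}, provided that all coset spaces of $G$ expand strongly. A left-orderable group with this property is built in Section \ref{groups}.

Several ingredients have forerunners. The expansion property is a strong form of the property (F) of Glasner and Monod \cite{GM}, and matching free bases in order to force generation goes back to Camm \cite{Ca}. The rank function in Section \ref{coproducts} is modelled on those obtained from Euler characteristics by Schofield \cite{Sc} and Crawley-Boevey \cite{CB}, with a correction term in the spirit of Hrushovski's predimensions \cite{Hr}. Lemma \ref{scaling} is a scaling argument of the kind used in \cite{KN,BCCT}. We do not decide Malcev's problem whether the group ring of every left-orderable group embeds in a division ring, and our method does not cover positive characteristic.

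\section{A Left-Ordered Amalgam}\label{groups}

Let $F$ be a free group on a finite set of at least seven letters. The \emph{graph} of an $F$-set has an edge with label $s$ from $x$ to $sx$ for each point $x$ and each letter $s$. A word $w$ labels a path from $x$ to $wx$. For a subgraph $\Theta$ with vertex $\theta$ we identify $\pi_1(\Theta,\theta)$ with the subgroup of $F$ formed by the labels of closed paths at $\theta$. Loops count twice for the degree.

\begin{definition}
An $F$-orbit is \emph{dense} if its graph has a non-empty finite subgraph in which all degrees are at least $14$. By $\cT$ we denote the countable set of all conjugates of the groups $\pi_1(\Theta,\theta)$, where $\Theta$ is a connected subgraph of this kind in some $F$-set.
\end{definition}

\begin{lemma}\label{dense}
An orbit $Fx$ is dense if and only if some $T\in\cT$ fixes $x$. Each $T\in\cT$ has a conjugate containing two non-trivial reduced words with no letter in common.
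\end{lemma}

\pf If $Fx$ contains $\Theta$, then a conjugate of $\pi_1(\Theta,\theta)$ fixes $x$. If $\pi_1(\Theta,\theta)$ fixes a point, then $\Theta$ maps to the graph of its orbit, preserving labels, and all degrees in the image are at least $14$.

Now colour each letter red or blue, independently and with equal probability. A vertex of $\Theta$ meets at least seven letters, so its red degree is at most $2$ with probability at most $29/128$. In a finite tree at least half of the vertices have degree at most $2$. Hence the expected proportion of vertices whose red or blue component is a tree is at most $4\cdot 29/128<1$. For some colouring there is therefore a vertex whose red and blue components both contain a cycle. \qed\medskip

By a \emph{chart} we mean a labelled graph whose vertices form a closed discrete subset of $\R$ and which has two further properties. The edges with a given label define a strictly increasing partial map, and each edge can be assigned to one of its ends so that no vertex receives more than two edges.

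\begin{lemma}\label{chart}
Every chart is part of the graph of an action of $F$ on $\R$ by increasing homeomorphisms such that all finite subgraphs are charts. In such an action all orbits of each $T\in\cT$ are unbounded above.
\end{lemma}

\pf After adding isolated edges we may assume that the edges with label $s$ form a sequence $(x_n,y_n)_{n\in\Z}$ of points in the plane which increases from $-\infty$ to $\infty$ in both coordinates. Draw a monotone staircase through these points. Let $(x_n,y_n)$ be an inner point of a vertical segment if the edge is assigned to $x_n$, and of a horizontal segment otherwise. Each segment lies on a line $x=c$ or $y=c$, and we call $c$ its level. At most one further segment is needed between consecutive points, and we give it a level which is not used elsewhere. When this is done for all letters, the levels form a closed discrete set and each of them belongs to at most two segments.

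Choose disjoint open intervals $N_c$ around the levels $c$. By moving the corners slightly we turn each staircase into the graph of a homeomorphism $s$ through the given points, such that $x\in N_c$ along the arc which replaces a vertical segment of level $c$, and $sx\in N_c$ along the arc which replaces a horizontal one. Assign the edge from $x$ to $sx$ to $x$ in the first case and to $sx$ in the second. Then no real number receives more than two edges.

Consequently every non-empty finite subgraph has a vertex of degree at most $4$. By Lemma \ref{dense} no $T\in\cT$ has a fixed point, so no $T$-orbit has a finite supremum. \qed

\begin{proposition}\label{subgroup}
For each $R>0$ there is a subgroup $H$ of $F$ with a free basis $\cB$ such that:
\begin{enumerate}
\item $F/H$ has an $F$-invariant linear order.
\item $H$ contains no non-trivial element of length at most $R$.
\item $\cB$ has pairwise disjoint infinite subsets $\cB(T,g)\subseteq gT$, where $T\in\cT$ and $g\in F$.
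\end{enumerate}
\end{proposition}

\pf We construct finite connected charts $\Lambda_0\subseteq\Lambda_1\subseteq\dots$ with a base vertex $o$. Let $\Lambda_0$ be the ball of radius $R$ about $o=1$ in the graph of $F$, placed in $\R$ according to a left-order of $F$. List the pairs $(T,g)$ so that each occurs infinitely often, and let $(T,g)$ be the pair to be treated after $\Lambda_n$ has been built.

Write $T=uT_0u\inv$, where $T_0$ contains non-trivial words $p,q$ without a common letter. Let $p_0$ be a cyclically reduced conjugate of $p$. To the right of $\Lambda_n$ place an infinite path whose vertices increase to $\infty$ and along which $p_0$ is read repeatedly. This gives a chart since the label is reduced, and we extend it to an action by Lemma \ref{chart}. Then $p^kx\to\infty$ for all sufficiently large $x$. Choose $t_1,t_2\in T_0$ such that this applies to $x_1=t_1u\inv o$ and to $x_2=t_2u\inv g\inv o$.

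Let $\Lambda'$ consist of $\Lambda_n$, all edges at the vertices of $\Lambda_n$, and the paths from $o$ with labels $t_1u\inv$ and $t_2u\inv g\inv$. Choose $k_1,k_2$ such that the points $y_i=p^{k_i}x_i$ satisfy $\max\Lambda'<y_1<y_2$. Adding the paths from $x_i$ with labels $p^{k_i}$ gives a finite chart $\Lambda''$, in which all edges labelled by letters of $q$ lie to the left of $y_1$. Now discard the action, and join $y_1$ to $y_2$ by an increasing path through new vertices whose label is the reduced form of $q^2$. Its edges can be assigned to the new vertices, so we obtain a chart $\Lambda_{n+1}$. The element
\[h=gu\,t_2\inv p^{-k_2}q^2p^{k_1}t_1u\inv\in gT\]
labels a closed path at $o$ which runs through the new arc exactly once. Hence $\pi_1(\Lambda_{n+1},o)=\pi_1(\Lambda'',o)*\langle h\rangle$, and $\pi_1(\Lambda_n,o)$ is a free factor of $\pi_1(\Lambda'',o)$. We extend the basis chosen so far accordingly and put $h$ into $\cB(T,g)$.

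The union of the $\Lambda_n$ is the graph of a transitive order-preserving action on a subset of $\R$. The stabilizer $H$ of $o$ has the stated properties. \qed

\begin{theorem}\label{amalgam}
Let $F_1,F_2$ be copies of $F$ and let $R>0$. There is a left-orderable amalgam $\Gamma=F_1*_HF_2$ such that:
\begin{enumerate}
\item The kernel of $F_1*F_2\to\Gamma$ contains no non-trivial element of length at most $R$.
\item If $x$ is a point of a $\Gamma$-set and both $F_1x$ and $F_2x$ are dense, then $\Gamma$ fixes $x$.
\end{enumerate}
\end{theorem}

\pf Take $H$ and $\cB$ from Proposition \ref{subgroup}. There is a permutation of $\cB$ which, for all $T,T',g,g'$, maps some element of $\cB(T,g)$ into $\cB(T',g')$. We use it to identify the copy of $H$ in $F_1$ with the copy in $F_2$. Since $F/H$ has an invariant order, each left-order of $H$ extends to $F_1$ and to $F_2$. An amalgam with this property is left-orderable (cf. \cite{BG} and \cite[Corollary 3.4]{Ch}). Statement (1) follows from the normal form in $\Gamma$. In (2) the stabilizer of $x$ contains members $T\le F_1$ and $T'\le F_2$ of $\cT$. For all $g\in F_1$ and $g'\in F_2$ we have $gT\cap g'T'\ne\emptyset$ in $\Gamma$, so that $g\inv g'$ fixes $x$. \qed

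\section{Crossed Products and Linnell Division Rings}\label{crossed}

For a countable group $G$ let $\cN(G)$ be its von Neumann algebra, $\cU(G)$ the ring of affiliated operators, and $\cD(G)$ the division closure of $\C[G]$ in $\cU(G)$ (cf. \cite{Lu}). The trace $\tau$ on matrices over $\cN(G)$ is not normalized, and $\|a\|^2=\tau(a^*a)$. The von Neumann rank of a matrix $B$ is the trace of the support projection of $B^*B$. We shall use the following known results.

\begin{theorem}\label{known}\
\begin{enumerate}
\item {\rm(\cite{Hu})} A crossed product of a locally indicable group over a division ring has at most one Hughes-free division ring of fractions. If the group has a two-sided order, then this ring is contained in the Malcev--Neumann division ring of formal power series.
\item {\rm(\cite{JL}, \cite[Section 4]{Li})} If $G$ is locally indicable, then $\cD(G)$ is a Linnell division ring of fractions of $\C[G]$.
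\item {\rm(\cite{Co})} The coproduct $S$ of two division rings over a common division subring is a fir. It has a universal division ring of fractions, over which the rank of a matrix $B$ with entries in $S$ is the least $n$ such that $B$ factors through $S^n$.
\item {\rm(\cite{Ma})} Let $d$ assign non-negative integers to the isomorphism classes of finitely presented left modules over a ring $S$. Assume that $d(S)=1$, that $d$ is additive on direct sums, and that $d(Y_3)\le d(Y_2)\le d(Y_1)+d(Y_3)$ whenever $Y_1\to Y_2\to Y_3\to0$ is exact. Then there is a homomorphism from $S$ to a division ring $\tilde D$, generated by the image, such that $d(Y)=\dim_{\tilde D}\tilde D\otimes_SY$.
\end{enumerate}
\end{theorem}

Let $G$ act on a countable set $X$. Then $G$ acts on the field $E=\C(z_x\mid x\in X)$ by $g(z_x)=z_{gx}$, and $E\rtimes G$ denotes the crossed product with $gf=g(f)g$. For a subgroup $U$ we put $\tilde U=\Z^{(X)}\rtimes U$, where $\Z^{(X)}$ is the group of Laurent monomials in the $z_x$. Dimensions without a subscript are taken over $E$, except for spaces which are introduced as complex vector spaces.

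\begin{lemma}\label{vandermonde}
Let $E\rtimes G\to\tilde D$ be a homomorphism to a division ring and let $U$ be the stabilizer of $x\in X$. If the cosets $Ug_1,\dots,Ug_n$ are distinct, then $g_1,\dots,g_n$ are left linearly independent over the centralizer of $z_x$ in $\tilde D$.
\end{lemma}

\pf Let $\sum d_ig_i=0$, where the $d_i$ commute with $z_x$. Left multiplication by $z_x^t$ gives $\sum d_ig_i(z_{g_i\inv x})^t=0$ for all $t\geq0$. The Vandermonde matrix of the distinct elements $z_{g_i\inv x}$ is invertible over $E$, so all $d_i$ vanish. \qed\medskip

The next two lemmas are proved by counting leading terms.

\begin{lemma}\label{forest}
Let the group $F$ be free on letters $s_{ij}$, where $1\le i\le m$ and $1\le j\le\ell$, and let it act on $X$. If $U_1,\dots,U_\ell$ are finite-dimensional $E$-subspaces of a left $\cD(\tilde F)$-vector space, then
\[\sum_i\Big(\sum_j\dim U_j-\dim\sum_js_{ij}U_j\Big)\le\dim\sum_jU_j.\]
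\end{lemma}

\pf The group $\tilde F$ is locally indicable. By Theorem \ref{known}(2) the ring $\cD(\tilde F)$ is a Hughes-free division ring of fractions of $E\rtimes F$. It therefore lies in $E((F))$ for a two-sided order of $F$, and we may assume $U_j\subseteq E((F))^n$. Order $F\times\{1,\dots,n\}$ lexicographically. For a finite-dimensional $E$-subspace $U$ let $v(U)$ be the set of the minima of the supports of its non-zero vectors. Then $|v(U)|=\dim U$ and $v(sU)=s\,v(U)$ for $s\in F$.

Consider the bipartite graph with vertices $y\in v(\sum_jU_j)$ and $(i,y')$, where $y'\in v(\sum_js_{ij}U_j)$, and with an edge from $y$ to $(i,s_{ij}y)$ for all $i,j$ and $y\in v(U_j)$. The edges at any vertex belong to distinct letters. Since $F$ acts freely, this graph is a forest. So it has at most as many edges as vertices, which is the claim. \qed

\begin{lemma}\label{injective}
Let $K$ be a field and $G$ a left-ordered group, and let $K((G))$ be the space of series with well-ordered support. Let $n'\le n$ and let $s_{ij}\in G$, where $i\le n$ and $j\le n'$, satisfy no non-trivial reduced relation of length at most $2n$. Then for all $a_{ij}\in K^\times$ the matrix $(a_{ij}s_{ij})$ is injective on columns in $K((G))^{n'}$.
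\end{lemma}

\pf Suppose that $(u_j)\neq0$ is in the kernel, and let $y_j$ be the minimum of the support of $u_j$ whenever $u_j\ne0$. For each $i$ there are $j\ne j'$ with $s_{ij}y_j=s_{ij'}y_{j'}$. These $n$ pairs are the edges of a multigraph with at most $n$ vertices. A cycle in it gives a relation of length at most $2n$ in distinct letters. \qed

\section{Coproducts of Division Rings}\label{coproducts}

In this section $\Delta_1,\Delta_2$ are division algebras over $\C$ which contain $E$, and $S=\Delta_1*_E\Delta_2$. All modules are left modules. Since $S$ is a fir, submodules of free modules are free and the finitely presented modules form an abelian category. The Euler characteristic $\chi(S^n/N)=n-\operatorname{rank}N$ is additive on it. For each module $Y$ there is an exact sequence (cf. \cite{Di})
\begin{equation}\label{mv}
0\to S\otimes_EY\to(S\otimes_{\Delta_1}Y)\oplus(S\otimes_{\Delta_2}Y)\to Y\to0.
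\end{equation}

\begin{definition}
The \emph{excess} of a finite-dimensional $E$-subspace $Z$ of a module is
\[\ex Z=\dim_{\Delta_1}\Delta_1Z+\dim_{\Delta_2}\Delta_2Z-\dim Z.\]
A \emph{flag} is a chain $Z_0\subseteq\dots\subseteq Z_n$ of such subspaces with $\dim Z_t/Z_{t-1}\le1$. Its \emph{cost} is $\ex Z_0$ plus the number of steps at which the excess increases.
\end{definition}

The excess is submodular. Adjoining a vector $y$ to $Z$ changes it by at most one, and increases it exactly if $y\notin\Delta_1Z\cup\Delta_2Z$. If $N$ is a submodule and $\overline Z$ is the image of $Z$ modulo $N$, then
\begin{equation}\label{split}
\ex Z\ge\ex(Z\cap N)+\ex\overline Z.
\end{equation}

\begin{lemma}\label{excess}
Let $Y$ be finitely presented.
\begin{enumerate}
\item If $Z$ generates $Y$, then any finite subset of $Y$ lies in the last term of a flag which starts at $Z$ and along which the excess never increases.
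\item If $Z$ generates $Y$, then $\ex Z\ge\chi(Y)$.
\item Some $Z$ generates $Y$ and satisfies $\ex Z=\chi(Y)$.
\end{enumerate}
\end{lemma}

\pf (1): Each element of $Y$ is a sum of products $d_k\cdots d_1z$ with $z\in Z$ and $d_i\in\Delta_1\cup\Delta_2$. Adjoin $d_1z,d_2d_1z,\dots$ in turn.

(2): The injective map in (\ref{mv}) restricts to a map $S\otimes_EZ\to\bigoplus_aS\otimes_{\Delta_a}\Delta_aZ$. Its cokernel $Y'$ maps onto $Y$, and $\chi(Y')=\ex Z$. By the snake lemma the kernel of $Y'\to Y$ embeds in the free module $S\otimes_E(Y/Z)$. So this kernel is free of finite rank, and $\chi(Y')\ge\chi(Y)$.

(3): Write $Y=S^n/N$. By (1) we can enlarge $E^n$ to a subspace $Z\subseteq S^n$ with $\ex Z\le n$ which contains a basis of $N$. Now (\ref{split}) and (2) give $\ex\overline Z\le n-\operatorname{rank}N$, and equality holds by (2). \qed\medskip

Let $\ell$ be even and let $A$ be an $\ell\times\ell$ matrix whose upper half $B_1$ has entries in $\Delta_1$ and whose lower half $B_2$ has entries in $\Delta_2$. We put
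\[M=S^\ell/S^\ell A,\qquad M_a=\Delta_a^\ell/\Delta_a^{\ell/2}B_a\quad(a=1,2),\]
and assume:
\begin{enumerate}
\item[(C0)] $B_a$ has rank $\ell/2$ and $E^\ell\to M_a$ is injective for $a=1,2$.
\end{enumerate}
Then $M_1$ and $M_2$ embed in $M$. To see this, enlarge each $M_a$ to a $\Delta_a$-vector space so that both have the same infinite dimension over $E$, and identify the two spaces by an $E$-isomorphism which is the identity on $E^\ell$. The result is an $S$-module, and the inclusions of $M_1$ and $M_2$ into it factor through $M$.

For a finite-dimensional complex vector space $V$ we may thus regard $V_E=E^\ell\otimes_\C V$ as a subspace of $M\otimes_\C V$, and $\Delta_aW$ can be computed in $M_a\otimes_\C V$ for all $W\subseteq V_E$. In particular $\ex V_E=0$. Hence $\chi(M)\le0$ by Lemma \ref{excess}, and $\chi(M)=0$ because $A$ is square.

\begin{theorem}\label{criterion}
Assume {\rm(C0)}, and assume that for some $c$ with $0<c\le\ell/2$ the following hold.
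\begin{enumerate}
\item[(C1)] If $W\subseteq V_E$ satisfies $\dim W\ge\frac\ell2\dim V$ and $\dim(W\cap V'_E)\le(\ell-c+1)\dim V'$ for all complex subspaces $V'\subseteq V$, then $\ex W\ge\dim V$.
\item[(C2)] If $Y$ is a module and $V$ is a finite-dimensional complex subspace of $\Hom_S(M,Y)$, then the image of the evaluation map $V_E\to Y$ has dimension at least $c\dim V$.
\end{enumerate}
Then there is a homomorphism of $\C$-algebras from $S$ to a division algebra over which $A$ is singular.
\end{theorem}

\pf Call $W\subseteq V_E$ \emph{thin} if $\dim(W\cap V'_E)\le(\ell-c)\dim V'$ for all $V'\subseteq V$.\smallskip

\emph{Step 1: A flag $(W_t)$ from a thin subspace to $V_E$ has cost at least $\dim V$.}
We use induction on $\dim V$, the case $V=0$ being trivial. Let $t$ be minimal such that $W_t$ is not thin. Choose $V'$ so that $\dim(W_t\cap V'_E)-(\ell-c)\dim V'$ is maximal. This number is positive, so $V'\neq0$. As $W_{t-1}$ is thin, (C1) applies to $W_t\cap V'_E\subseteq V'_E$. Let a bar denote images in $(V/V')_E$. By (\ref{split}),
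\[\ex W_t\ge\dim V'+\ex\overline W_t.\]
The maximality of $V'$ shows that $\overline W_t$ is thin. If the excess increases at a step of $\overline W_t\subseteq\overline W_{t+1}\subseteq\cdots$, then it also increases at the corresponding step of the original flag. So the original cost is at least $\dim V'$ plus the cost of this new flag, which is at least $\dim V/V'$ by induction.\smallskip

\emph{Step 2: If $(Z_t)$ is a flag in $M\otimes V$ and $W_t=Z_t\cap V_E$, then the cost of $(W_t)$ is at most that of $(Z_t)$.}
Put $\gamma_t=\ex Z_t-\ex W_t$. Submodularity and Lemma \ref{excess}(2) give $\gamma_t\ge\ex(Z_t+V_E)-\ex V_E\ge0$. Let $\zeta_t=\ex Z_t-\ex Z_{t-1}$ and $\omega_t=\ex W_t-\ex W_{t-1}$. Either $W_t=W_{t-1}$ and $\omega_t=0$, or the same vector is adjoined to both spaces and $\zeta_t\le\omega_t$. In both cases
\[\gamma_t-\gamma_{t-1}+\max(\omega_t,0)\le\max(\zeta_t,0).\]
Summation over $t$ proves the claim.\smallskip

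\emph{Step 3: If $\mathfrak a$ is a left ideal of finite rank $k$, then $\dim_\C\Hom_S(M,S/\mathfrak a)\le k$.}
Let $V$ be a finite-dimensional complex space of such homomorphisms. The image of $M\otimes V\to S/\mathfrak a$ is $\mathfrak b/\mathfrak a$ for a left ideal $\mathfrak b$ of some finite rank $n$. The kernel $N$ satisfies $\chi(N)=k-n$. Choose $Z_0$ generating $N$ with $\ex Z_0=k-n$. Adjoin $n$ elements which generate $M\otimes V$ modulo $N$, and continue by Lemma \ref{excess}(1) until $V_E$ is contained in the last term. This flag has cost at most $k$. By (C2), applied to the subspaces of $V$, the space $N\cap V_E$ is thin, and hence so is $Z_0\cap V_E$. Steps 1 and 2 give $\dim V\le k$.\smallskip

\emph{Step 4.} For finitely presented $Y$ define
\[\delta(Y)=\chi(Y)+\dim_\C\Hom_S(M,Y),\qquad d(Y)=\sup\delta(Y'),\]
where $Y'$ runs through the finitely presented quotients of $Y$. By Step 3 we have $d(S)=1$. Since $\Hom_S(M,-)$ is left exact, $\delta$ is subadditive on short exact sequences. Let $Y_1\to Y_2\to Y_3\to0$ be exact. Each finitely presented quotient of $Y_2$ is an extension of such a quotient of $Y_3$ by such a quotient of $Y_1$. Thus $d(Y_3)\le d(Y_2)\le d(Y_1)+d(Y_3)$. In particular the values of $d$ are non-negative integers. Since $\delta$ is additive on direct sums, so is $d$. Theorem \ref{known}(4) now provides $S\to\tilde D$ with $\dim_{\tilde D}\tilde D\otimes_SM=d(M)\ge\delta(M)\ge1$. So $A$ is singular over $\tilde D$. \qed

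\section{Subspaces and Projections}\label{projections}

We regard the $z_x$ as the coordinates of the torus $\mathbb T^X$ with its Haar measure, so that $\cN(\Z^{(X)})$ is $\cA=L^\infty(\mathbb T^X)$. For $X'\subseteq X$ let $\EE_{X'}$ denote integration over the variables outside $X'$, applied entrywise to matrices, and let $\EE=\EE_\emptyset$.

A subspace $W\subseteq E^n$ has a basis consisting of the rows of a polynomial matrix $w$. We call $w^*(ww^*)\inv w\in M_n(\cA)$ the \emph{projection of $W$}. It does not depend on $w$, and its trace is $\dim W$. Passing to projections respects inclusions and permutations of the variables. If $W\subseteq E^n\otimes_\C V$ and a basis of $V$ with $r$ elements is chosen, then we write the projection as an $n\times n$ matrix $(P_{jj'})$ with entries in $M_r(\cA)$.

\begin{lemma}\label{scaling}
Let $W\subseteq E^n\otimes V$ satisfy $\dim(W\cap(E^n\otimes V'))\le\mu\dim V'$ for all complex subspaces $V'\subseteq V$, and let $\mu'>\mu$. Then $V$ has a basis for which $\sum_j\EE P_{jj}\le\mu'$.
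\end{lemma}

\pf Start with any basis and choose $w$ as above. For hermitian $r\times r$ matrices $h$ with $0<h\le1$ put
\[\Psi(h)=\int\log\det\big(w(1\otimes h)w^*\big).\]
Write $h=u\diag(h_1,\dots,h_r)u^*$ with $u$ unitary and $h_1\le\dots\le h_r$. By the Cauchy--Binet formula the determinant equals $\sum_I|p_{I,u}|^2\prod_{(j,k)\in I}h_k$, where $p_{I,u}$ is the maximal minor of $w(1\otimes u)$ with column set $I$. Call $I$ admissible if for each $k$ at most $\mu k$ of its elements have second index at most $k$. In this case partial summation gives $\prod_{(j,k)\in I}h_k\ge(\det h)^\mu$.

Bring $w(1\otimes u)$ to echelon form, with the columns ordered by decreasing second index. By hypothesis the set $I$ of pivots is admissible, and $p_{I,u}\ne0$. Since the unitary group is compact, the largest modulus of a coefficient of the admissible minors has a positive lower bound independent of $u$. For polynomials of bounded degree in a fixed set of variables, $\int\log|p|$ is at least the logarithm of the largest modulus of a coefficient, minus a constant (cf. \cite{Mah}). Hence $\Psi(h)-\mu\log\det h$ is bounded below.

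It follows that $\Psi(h)-\mu'\log\det h$ tends to $\infty$ as $\det h\to0$, so it has a minimum at some $h$. Change the basis so that $w$ becomes $w(1\otimes h^{1/2})$. For $a\ge0$ and small $t\ge0$ the matrix $h^{1/2}(1-ta)h^{1/2}$ is in the domain of $\Psi$. Differentiation at $t=0$ gives $-\tau(P(1\otimes a))+\mu'\operatorname{Tr}a\ge0$, which is the assertion. \qed\medskip

For the remainder of this section let $\ell=4m$ and let $I_1,\dots,I_4$ be the four consecutive blocks of length $m$ in $\{1,\dots,\ell\}$. Let $F_k$ be free on letters $s_{ij}$, where $i\in I_k$ and $1\le j\le\ell$. We suppose that each $F_k$ acts on $X$, we denote the union of its dense orbits by $X_k$, and we assume
\begin{equation}\label{cover}
X_1\cap X_2\cap X_3\cap X_4=\emptyset.
\end{equation}
We abbreviate $\EE_{X_k}$ to $\EE_k$. For tuples $f=(f_1,\dots,f_\ell)$ over $M_r(\cA)$ put $\|f\|^2=\sum\|f_j\|^2$ and
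\[L_kf=\Big(\sum_js_{ij}(f_j)\Big)_{i\in I_k}.\]
The operator $L_k$ commutes with $\EE_k$ and $\EE$, and $\|L_kf\|^2\le m\ell\|f\|^2$.

\begin{lemma}\label{norm}
If $\EE_kf=0$, then $\|L_kf\|^2\le52\,\ell\,\|f\|^2$.
\end{lemma}

\pf We may assume $r=1$. The Laurent monomials $\nu$ which involve a variable outside $X_k$ form an orthonormal basis of the kernel of $\EE_k$ in $L^2(\mathbb T^X)$. In this basis $L_k$ is the incidence matrix of the bipartite graph in which $(j,\nu)$ is joined to $(i,s_{ij}(\nu))$. Suppose that a non-empty finite subgraph has all degrees at least $14$. For each of its edges take the edges from $x$ to $s_{ij}x$, where $x\notin X_k$ occurs in $\nu$. They form a finite subgraph of the graph of $X\setminus X_k$ with all degrees at least $14$, which is impossible.

By removing vertices of degree at most $13$ one at a time, we can therefore assign the edges of any finite subgraph to their ends so that no vertex receives more than $13$. So each finite submatrix is the sum of two matrices with entries $0$ and $1$, one with row sums at most $13$ and the other with column sums at most $13$. All row and column sums are at most $\ell$. Hence both summands have norm at most $\sqrt{13\ell}$. \qed\medskip

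Let $e_{jj'}$ be the matrix units of size $\ell$, and put $g_{ijj'}=s_{ij}\inv s_{ij'}$ for $j\ne j'$.

\begin{proposition}\label{gap}
Let $m\ge104$, let $P=(P_{jj'})\in M_\ell(M_r(\cA))$, and let $\overline P$ be the block diagonal matrix all of whose blocks equal $P_0=\frac1\ell\sum_j\EE P_{jj}$. Then
\[\sum_{i=1}^\ell\sum_{j\ne j'}\|Pe_{jj'}-e_{jj'}\,g_{ijj'}(P)\|^2\ge\frac{\ell^2}4\|P-\overline P\|^2.\]
\end{proposition}

\pf Put $f_j=P_{jj}-P_0$. Looking at column $j'$ we see that the summand for $i,j,j'$ is at least
\[\sum_{a\ne j}\|P_{aj}\|^2+\|s_{ij}(f_j)-s_{ij'}(f_{j'})\|^2.\]
The first terms add up to $\ell(\ell-1)\sum_{a\ne j}\|P_{aj}\|^2$. The second terms with $i\in I_k$ add up to $2(m\ell\|f\|^2-\|L_kf\|^2)$. Decompose $f$ orthogonally into $\EE f$, $\EE_kf-\EE f$ and $f-\EE_kf$. Since $L_k\EE f=0$, Lemma \ref{norm} shows that this sum is at least
\[2\ell(m-52)\big(\|\EE f\|^2+\|f-\EE_kf\|^2\big).\]
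By (\ref{cover}) each non-constant monomial is annihilated by some $\EE_k$. So the sum over $k$ is at least $2\ell(m-52)\|f\|^2\ge\frac{\ell^2}4\|f\|^2$. \qed

\begin{proposition}\label{vanishing}
For each $c>0$ there is an $m_0$, depending only on $c$, such that the following holds for $m\ge m_0$. Let $P_1,\dots,P_\ell,\Pi_1,\dots,\Pi_\ell$ be projections in $M_r(\cA)$ which satisfy, for all $i,j,k$,
\[s_{ij}(P_j)\le\Pi_i,\qquad\sum_{i\in I_k}\tau(\Pi_i)\le\sum_j\tau(P_j),\qquad\sum_{i=1}^\ell\EE\Pi_i\le4c.\]
Then all $P_j$ are zero.
\end{proposition}

\pf Let $P=\diag(P_1,\dots,P_\ell)$ and suppose that $p=\tau(P)>0$. Let $T_k$ be the block diagonal matrix whose $j$-th block is $\frac1m\sum_{i\in I_k}s_{ij}\inv(\EE_k\Pi_i)$. It depends only on the variables in $X_k$, and
\[0\le T_k\le1,\qquad\tau(T_k)\le4p,\qquad\EE T_k\le4c/m.\]
Put $\epsilon=\sqrt{52\ell}/m=\sqrt{208/m}$. Lemma \ref{norm} and the Cauchy--Schwarz inequality give
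\[\tau(P(1-T_k))=\frac1m\sum_{i\in I_k}\sum_j\tau\big(s_{ij}(P_j-\EE_kP_j)\,\Pi_i\big)\le\epsilon p.\]

Fix $\eta>0$. Put $T'_1=T_1$, and for $k=2,3,4$ let $T'_k$ be the spectral projection of $\EE_kT'_{k-1}$ for the interval $(\eta,1]$. Then $T'_k$ depends only on the variables in $X_1\cap\dots\cap X_k$, and $\EE T'_k\le\eta\inv\EE T'_{k-1}$. By (\ref{cover}) the projection $T'_4$ is constant and at most $4c/(m\eta^3)$. So $T_4'=0$ if $m>4c/\eta^3$.

Define $\epsilon_k$ by $\tau(P(1-T'_k))=\epsilon_kp$, so that $\epsilon_1\le\epsilon$. For $k\ge2$ put $N=1-T'_k$, $a=(T'_{k-1})^{1/2}$ and $b=T_k^{1/2}$. Since $(1-t)^2\le1-t^2$ on $[0,1]$, we have $\|P-aP\|^2\le\epsilon_{k-1}p$ and $\|P-bP\|^2\le\epsilon p$. Both $N$ and $T_k$ depend only on the variables in $X_k$, so
\[\|aNb\|^2=\tau(T'_{k-1}NT_kN)=\tau\big(N(\EE_kT'_{k-1})N\,T_k\big)\le\eta\,\tau(T_k)\le4\eta p.\]
Comparing $\tau(PNP)$ with $\tau(PaNbP)$ we obtain
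\[\epsilon_k\le2\sqrt\eta+\sqrt{\epsilon_{k-1}}+\sqrt\epsilon.\]
If first $\eta$ is chosen small and then $m$ large, we get both $\epsilon_4<1$ and $T'_4=0$. This is a contradiction. \qed

\section{Non-Isomorphic Linnell Division Rings}\label{result}

\begin{theorem}\label{main}
There is a finitely generated left-orderable group $G$ such that for every field $K$ of characteristic zero the group ring $K[G]$ has infinitely many Linnell division rings of fractions, no two of which are isomorphic over $K[G]$. For $K=\C$ there are at least continuum many.
\end{theorem}

\begin{corollary}
Strongly Hughes-free division rings of fractions of the group ring of a left-ordered group need not be isomorphic. Thus \cite[Problem 4.7]{Li} has a negative answer, and \cite[Conjecture 1]{JLi} is false over every field of characteristic zero.
\end{corollary}

The theorem will follow from three lemmas. We put $c=130$ and fix $m\ge104$ so large that Proposition \ref{vanishing} holds. Let $\ell$, $s_{ij}$ and $F_k$ be as in Section \ref{projections}. For a number $R\ge2\ell$, to be chosen below, Theorem \ref{amalgam} provides amalgams $\Gamma_1=F_1*_{H_1}F_2$ and $\Gamma_2=F_3*_{H_2}F_4$. We put
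\[G=\Gamma_1*\Gamma_2,\qquad X=\coprod_UG/U,\]
where $U$ runs through the finitely generated proper subgroups of $G$. As a free product of left-orderable groups, $G$ is left-orderable. The $s_{ij}$ satisfy no non-trivial relation of length at most $R$ in $G$. Since $G$ fixes no point of $X$, Theorem \ref{amalgam}(2) yields (\ref{cover}).

For real $\lambda$ let $A_\lambda$ be the $\ell\times\ell$ matrix with entries $s_{ij}$ for $i\neq j$ and $\lambda s_{ii}$ on the diagonal. Its upper half $B_1$ has entries in $\C[\Gamma_1]$ and its lower half $B_2$ has entries in $\C[\Gamma_2]$. We write the support projection of $B_a^*B_a$ as $Q_a=\sum_gQ_a(g)g$ with $Q_a(g)\in M_\ell(\C)$.

\begin{lemma}\label{coefficients}
For each $\epsilon>0$ there are $R\geq 2\ell$ and an open interval $J$ with $1\in J\subseteq(0,2)$ such that for all $\lambda\in J$ the von Neumann rank of $A_\lambda$ exceeds $\ell-1$, and
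\[\Big\|Q_a(1)-\frac12\Big\|<\epsilon,\qquad\Big\|Q_a(g_{ijj'})-\frac{e_{jj'}}{2(\ell-1)}\Big\|<\epsilon\]
whenever $i$ is a row of $B_a$ and $j\ne j'$.
\end{lemma}

\pf Let $B$ be one of $B_1,B_2,A_\lambda$, let $n$ be its number of rows, and let $Q$ be the support projection of $B^*B$. We first take $\lambda=1$ and replace $G$ by the free group $\Phi=F_1*\dots*F_4$. By Theorem \ref{known} we have $\cD(\Phi)\subseteq\C((\Phi))$, so Lemma \ref{injective}, applied to $B^*$, gives $\tau(Q)=n$.

Let $B=B_a$. For $\zeta_j\in\mathbb T$ the automorphism $s_{ij}\mapsto\zeta_js_{ij}$ of $\cN(\Phi)$ conjugates $Q$ by $\diag(\zeta_j)$. Hence $Q(1)$ is diagonal and $Q(g_{ijj'})$ is a multiple of $e_{jj'}$. Permuting the rows and columns of $B$ we see that $Q(1)=\frac12$ and $Q(g_{ijj'})=q\,e_{jj'}$, with $q$ independent of the indices. Now $B^*B=2m+\sum e_{jj'}g_{ijj'}$, and the equation $\tau(QB^*B)=\tau(B^*B)$ reads $4m^2+2m\ell(\ell-1)q=2m\ell$. Thus $q=1/(2(\ell-1))$.

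We return to general $B$. Given $\eta>0$, choose $N\geq1$ such that the polynomial $\varphi(t)=1-(1-t/(4\ell^2))^N$ satisfies $\tau(\varphi(B^*B))>n-\eta$ over $\Phi$. Take $R\ge4N$, so that the elements of length at most $2N$ remain distinct in $G$. For $\lambda$ close to $1$ the same inequality then holds over $G$, and the coefficients of $\varphi(B^*B)$ differ by less than $\eta$ from those in the free case. Over both groups $0\le\varphi(B^*B)\le Q$ and $\tau(Q)\le n$, whence $\|Q-\varphi(B^*B)\|^2<\eta$. For small $\eta$ all assertions follow. \qed\medskip

By Theorem \ref{known} we can form the universal division ring of fractions $\Delta_a$ of
\[\cD(\tilde F_{2a-1})*_{\cD(\tilde H_a)}\cD(\tilde F_{2a})\qquad(a=1,2).\]
It contains $E$, and $E\rtimes\Gamma_a$ maps to it. Thus $E\rtimes G$ maps to $S=\Delta_1*_E\Delta_2$. The displayed coproduct also maps to $\cU(\tilde G)$. By Theorem \ref{known}(3) the rank over $\Delta_a$ of a matrix with entries in $\C[\tilde\Gamma_a]$ is therefore at least its von Neumann rank.

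\begin{lemma}\label{first}
If $\epsilon$ in Lemma \ref{coefficients} is small enough, then $A_\lambda$ satisfies {\rm(C0)} and {\rm(C1)} for all $\lambda\in J$.
\end{lemma}

\pf Let $W\subseteq V_E$, choose a basis of $V$ with $r$ elements, and let $w$ and $P$ be a polynomial basis matrix and the projection of $W$. We write $Q$ for $Q_a\otimes1_r$. All implied constants below depend only on $\ell$.

The rank of $B_a$ is at least $\tau(Q_a)=2m+O(\epsilon)$, so it equals $2m$ for small $\epsilon$. Let $d_a$ be the dimension of the $\Delta_a$-span of the image of $W$ in $M_a\otimes V$. The matrix formed by the rows of $w$ and of $B_a\otimes1_r$ has rank $d_a+2mr$ over $\Delta_a$. Its von Neumann rank is $\tau(P\vee Q)=\tau(P)+\tau(Q)-\tau(P\wedge Q)$. Furthermore
\[\tau(P\wedge Q)\le\tau(PQPQ)=\tau(PQ)-\tfrac12\|PQ-QP\|^2,\]
and $\tau(PQ)=\tau(PQ(1))=\frac12\dim W+O(\epsilon r)$. Hence
\begin{equation}\label{vertex}
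d_a\ge\tfrac12\dim W+\tfrac12\|PQ-QP\|^2-O(\epsilon r).
\end{equation}
For $r=\dim W=1$ this gives $d_a>0$, which completes the proof of (C0).

We have $\|PQ-QP\|^2=\sum_g\|PQ(g)-Q(g)\,g(P)\|^2$. Keep only the terms for the pairwise distinct elements $g_{ijj'}$ and add (\ref{vertex}) for $a=1,2$. Lemma \ref{coefficients} and Proposition \ref{gap} yield, for small $\epsilon$,
\[\ex W\ge\frac1{8(\ell-1)^2}\cdot\frac{\ell^2}4\|P-\overline P\|^2-O(\epsilon r)\ge\frac1{32}\|P-\overline P\|^2-r.\]
This holds for every basis of $V$. If $W$ is as in (C1), then Lemma \ref{scaling} with $\mu'=\ell-c+2$ gives a basis for which $1-\overline P\ge128/\ell$. Since $\overline P$ is the orthogonal projection of $P$ to $1\otimes M_r(\C)$, we get
\[\|P-\overline P\|^2=\tau(P(1-\overline P))\ge\frac{128}\ell\dim W\ge64r.\]
Therefore $\ex W\ge r$. \qed\medskip

We now fix $\epsilon$, and with it $R$, $J$ and $G$.

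\begin{lemma}\label{second}
For all $\lambda\in J$ the matrix $A_\lambda$ satisfies {\rm(C2)}.
\end{lemma}

\pf Write $A_\lambda=(a_{ij}s_{ij})$ and let $V\subseteq\Hom_S(M,Y)$. For $v\in V$ let $u_j(v)$ be the image of the $j$-th generator of $M$, so that $\sum_ja_{ij}s_{ij}u_j(v)=0$. Let $U_j$ be the image and $N_j$ the kernel of the $E$-linear extension $E\otimes V\to Y$ of $u_j$. The image of $V_E$ in $Y$ is $\sum_jU_j$. The $E$-linear map
\[E\otimes V\to\bigoplus_js_{ij}U_j,\qquad1\otimes v\mapsto(a_{ij}s_{ij}u_j(v))_j,\]
has kernel $\bigcap_js_{ij}(N_j)$. We denote its rank by $\rho_i(V)$. Its image is annihilated by summation, so Lemma \ref{forest} gives for each $k$
\begin{equation}\label{rows}
\sum_{i\in I_k}\rho_i(V)\le\dim\sum_jU_j.
\end{equation}

Suppose that (C2) fails for $V$. Then $\rho=\sum_i\rho_i$ satisfies $\rho(V)<4c\dim V$. Replace $V$ by a non-zero subspace for which $\mu=\rho(V)/\dim V$ is minimal. Then $\mu<4c$, and (\ref{rows}) holds for the new $V$ as well.

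Let $N_j^\perp\subseteq E\otimes V^*$ be the annihilator of $N_j$, and put $W_i=\sum_js_{ij}(N_j^\perp)$. Then $\dim N_j^\perp=\dim U_j$. For $V'\subseteq V$ the restrictions of the elements of $W_i$ to $E\otimes V'$ form a space of dimension $\rho_i(V')$. Hence
\[\sum_i\dim\big(W_i\cap(E\otimes V'^\perp)\big)=\rho(V)-\rho(V')\le\mu\dim V'^\perp.\]
Apply Lemma \ref{scaling} to $\bigoplus_iW_i\subseteq E^\ell\otimes V^*$. It gives a basis of $V^*$ for which the projections $\Pi_i$ of the $W_i$ satisfy $\sum_i\EE\Pi_i\le4c$. Let $P_j$ be the projection of $N_j^\perp$. In view of (\ref{rows}), all hypotheses of Proposition \ref{vanishing} hold. So all $U_j$ are zero and $V=0$, a contradiction. \qed\medskip

\noindent{\bf Proof of Theorem \ref{main}.} Let $\lambda\in J$. By Lemmas \ref{first} and \ref{second} and Theorem \ref{criterion} there is a homomorphism from $E\rtimes G$ to a division algebra $\tilde D$ over $\C$ such that $A_\lambda$ is singular over $\tilde D$. The field $K$ embeds in some ultrapower of $\C$. After replacing $\tilde D$ by the corresponding ultrapower we may assume that $K$ lies in its centre. For $K=\C$ no replacement is made. Let $D^{(\lambda)}$ be the division subring generated by $K$ and the image of $G$.

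If $U$ is a finitely generated proper subgroup, then $U$ is the stabilizer of some $x\in X$, and $D^{(\lambda)}_U$ centralizes $z_x$. By Lemma \ref{vandermonde} elements of distinct cosets $Ug$ are independent over $D^{(\lambda)}_U$. The same follows for all subgroups, because any finite subset of $D^{(\lambda)}_U$ lies in $D^{(\lambda)}_{U_0}$ for a finitely generated $U_0\le U$. The case $U=1$ shows that $K[G]$ embeds in $D^{(\lambda)}$. So $D^{(\lambda)}$ is a Linnell division ring of fractions of $K[G]$.

Let $\lambda$ run through $J\cap\Q$, or through all of $J$ if $K=\C$. Then $A_\lambda$ is a matrix over $K[G]$ which is singular over $D^{(\lambda)}$. Now $A_\lambda=A_0+\lambda\diag(s_{ii})$, and an $\ell\times\ell$ matrix over a division ring has at most $\ell$ central eigenvalues. So over a given division ring of fractions at most $\ell$ of the matrices $A_\lambda$ are singular. Each isomorphism class therefore contains $D^{(\lambda)}$ for at most $\ell$ values of $\lambda$. \qed

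\section{Comparison with the Theorems of Hughes and Gr\"ater}

There are two standard candidates for a Linnell division ring. One is the division closure of $K[G]$ in $\End(K((G)))$ for a left-order of $G$, and the other, for $K=\C$, is $\cD(G)$. Each of them is Linnell as soon as it is a division ring (cf. \cite[Section 2]{JLi}). For a Conradian left-order every Linnell division ring of fractions is isomorphic to the first by \cite[Theorem 8.1]{Gr}, and for $K=\C$ also to the second by Theorem \ref{known}. The rings constructed above behave differently.

\begin{theorem}\label{exotic}
Let $G$ and $D^{(\lambda)}$ be as at the end of the proof of Theorem \ref{main}. There is no left-order of $G$ for which the action of $K[G]$ on $K((G))$ extends to $D^{(\lambda)}$. For $K=\C$ the inclusion of $\C[G]$ in $\cU(G)$ does not extend to $D^{(\lambda)}$.
\end{theorem}

\pf Since $A_\lambda$ is singular over $D^{(\lambda)}$, it has a non-zero kernel on $Y^\ell$ for every non-zero $D^{(\lambda)}$-module $Y$. On the other hand $R\ge2\ell$, so $A_\lambda$ is injective on $K((G))^\ell$ by Lemma \ref{injective}. An extension $D^{(\lambda)}\to\cU(G)$ would force the von Neumann rank of $A_\lambda$ to be at most $\ell-1$, contrary to Lemma \ref{coefficients}. \qed\medskip

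\noindent{\bf Remarks.}
\begin{enumerate}
\item By Hughes' theorem the rings $D^{(\lambda)}_U$ are all isomorphic whenever $U$ is a locally indicable subgroup of $G$. The group $G$ itself is not indicable. Indeed, every finite $F_k$-orbit is dense, so $G$ has no proper subgroup of finite index.
\item For a locally indicable group the rank of a matrix over the Linnell division ring is an invariant of the matrix, and this underlies the algebraic definition of $L^2$-Betti numbers. The matrices $A_\lambda$ show that for general torsion-free groups the Linnell property does not determine this rank.
\item Theorem \ref{exotic} does not contradict Dubrovin's conjecture that the division closure of $K[G]$ in $\End(K((G)))$ is always a division ring. It shows that freeness alone cannot characterize that ring once the left-order is not Conradian.
\end{enumerate}

\end{document}
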